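\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\oF}{\overline{F}}

\title{Shifting directed paths to removable ones:\\ Mader's conjecture for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdigraph of a $k$-strong digraph is removable if deleting its vertices leaves a $k$-strong digraph.
In 2012, Mader conjectured that every $k$-strong digraph of minimum semidegree at least $2k+m-1$ has a removable directed path on $m$ vertices.
He had proved the case $m=1$ in 1991, and the case $k=1$ was settled in 2026 by Chu, Park, and Ryu.
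We disprove the conjecture for all $k\ge 4$ and $m\ge 3$.
We then show that it becomes true, for all $k$ and $m$, when the degree bound is raised to $(2k+m-2)(m+2)$.
The proof follows the idea behind the shifting of induced paths to avoidable ones: a path that fails is pushed away from a root, into a smaller region.
Finally, we determine which weakly connected digraphs have a removable copy in every $k$-strong digraph of sufficiently large minimum semidegree.

\smallskip
{\bf MSC codes (2020):} 05C40 (primary), 05C20, 05C38, 05C05 (secondary)
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and have no loops or parallel arcs; two opposite arcs are allowed.
A \emph{path} always means a directed path, and its \emph{order} is its number of vertices.
We write $\delta^-(D)$ and $\delta^+(D)$ for the minimum in-degree and the minimum out-degree of a digraph $D$.
The smaller of the two is the \emph{minimum semidegree} $\delta^0(D)$.
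A digraph is \emph{weakly connected} if its underlying graph is connected, and \emph{strong} if it has a path from each vertex to each other vertex.
For a positive integer $k$, it is \emph{$k$-strong} if it has more than $k$ vertices and is strong after the deletion of any set of at most $k-1$ vertices.
The \emph{converse} of a digraph is obtained by reversing all arcs.

\subsection{Removable paths}

\begin{defn}[Removable set]
Let $D$ be a $k$-strong digraph, where $k$ is given.
A set $P\subseteq V(D)$ is \emph{removable} if $D-P$ is $k$-strong.
A subdigraph is \emph{removable} if its vertex set is.
\end{defn}

For positive integers $k$ and $m$, let $f(k,m)$ be the least $d$ such that every $k$-strong digraph $D$ with $\delta^0(D)\ge d$ has a removable path of order $m$, and let $f(k,m)=\infty$ if there is no such $d$.
Our subject is the following conjecture.

\begin{conj}[{Mader~\cite[Conjecture 2]{Mader12}}]\label{conj:mader}
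For all positive integers $k$ and $m$ we have $f(k,m)\le 2k+m-1$.
\end{conj}

\subsection{Main results}

We first show that Conjecture~\ref{conj:mader} is false, even if the path may be replaced by any weakly connected digraph of the same order.

\begin{thm}\label{thm:counter}
For all $k\ge 4$ and $m\ge 3$ there is a $k$-strong digraph $D$ with
\[
\delta^0(D)=\min\{3k+m-5,\;2k+2m-4\}\ge 2k+m-1
\]
in which no weakly connected subdigraph on $m$ vertices is removable.
\end{thm}

A larger semidegree, however, gives a whole region in which a path can be chosen at will.

\begin{thm}\label{thm:region}
Let $k,m\ge 1$ and $d\ge m-1$ be integers, and let $D$ be a $k$-strong digraph with
\[
\delta^0(D)\ge (2k+m-2)(m+1)+2k-1+d .
\]
Then there is a nonempty set $X\subseteq V(D)$ such that every set of at most $m$ vertices of $X$ is removable, and $\delta^-(D[X])\ge d$ or $\delta^+(D[X])\ge d$.
\end{thm}

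In a digraph of minimum in-degree or minimum out-degree at least $m-1$, a longest path has at least $m$ vertices.
Taking $d=m-1$, we thus obtain the following bounds.

\begin{cor}\label{cor:main}
For all positive integers $k$ and $m$,
\[
f(k,m)\le (2k+m-2)(m+2).
\]
If $k\ge 4$ and $m\ge 3$, then
\[
f(k,m)\ge 2k+m-1+\min\{k-3,\;m-2\}.
\]
\end{cor}

In particular, $f(k,k)\ge 4k-4$ for $k\ge4$, where the conjecture predicts at most $3k-1$.
So the conjecture cannot be repaired by an additive constant.

Theorem~\ref{thm:region} also applies to digraphs other than paths.
A \emph{height function} of an oriented tree is an integer function on its vertices that increases by one along every arc.
Following~\cite{Hons}, the tree is \emph{grounded} if its vertices of in-degree at least two all have the same height.

\begin{thm}\label{thm:trees}
Let $H$ be a weakly connected digraph and let $k\ge 1$. The following are equivalent.
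\begin{enumerate}[(a)]
\item\label{trees-a} Every $k$-strong digraph of sufficiently large minimum semidegree has a removable subdigraph isomorphic to $H$.
\item\label{trees-b} Both $H$ and its converse are grounded trees.
\end{enumerate}
\end{thm}

\subsection{Related work}

Chartrand, Kaugars, and Lick~\cite{CKL} proved that a $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor$ has a vertex whose deletion preserves $k$-connectivity.
Mader~\cite{Mader10} extended this to paths of order $m$, with the bound $\lfloor 3k/2\rfloor+m-1$.
For arbitrary trees, Diwan and Tholiya~\cite{DT} settled the case $k=1$, and Mader~\cite{Mader12} gave a bound quadratic in $k+m$; see also~\cite{LYH}.

Less is known for digraphs.
Mader~\cite{Mader91} proved that semidegree $2k$ forces a removable vertex, and that this bound is best possible.
Conjecture~\ref{conj:mader} is the corresponding analogue of his theorem on undirected paths; it is also discussed in the survey~\cite{Stein}.
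Chu, Park, and Ryu~\cite{CPR} recently proved it for $k=1$.
We know of no earlier proof that $f(k,m)$ is finite for any pair with $k,m\ge 2$.
Mader also suggested that similar results might hold for trees with special orientations, and Tian et al.~\cite{TLXM} treated certain families of oriented stars and double stars for $k=1$.
Theorem~\ref{thm:trees} identifies the orientations for which a degree bound exists.
It relies on the work of Hons et al.~\cite{Hons} and of Christoph and Steiner~\cite{CS} on subdigraphs forced by large out-degree.

Our approach comes from the study of avoidable paths.
Gurvich, Krnc, Milani\v{c}, and Vyalyi~\cite{GKMV}, building on a rooted induction of Bonamy et al.~\cite{BDHT}, showed that any induced path of a graph can be shifted to an avoidable one.
They keep the path in a region away from a root.
If the path is not avoidable, then the root absorbs a vertex, the region shrinks, and the path is shifted into what remains.
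We use the same scheme with a separator as the witness of failure, except that we choose the path anew in the smaller region instead of moving it one vertex at a time.
In their proof the contracted root stays connected. In ours, the boundary of the region stays joined to the root by paths of bounded congestion.
The general plan of working inside a piece with a small boundary is familiar from the undirected case~\cite{Mader12,LYH}, and the uncrossing in Lemma~\ref{lem:count} is a standard technique; see~\cite{Frank}.

\subsection{Preliminary definitions and notation}

Let $D$ be a digraph with vertex set $V$ and let $X\subseteq V$.
We write $N^-(X)$ for the set of vertices outside $X$ that have an arc into $X$, and put $N^-[X]=X\cup N^-(X)$.
The sets $N^+(X)$ and $N^+[X]$ are defined in the same way for arcs leaving $X$.
The next two facts, and their versions for $N^+$, follow from the definitions:
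\begin{align}
|X|&\ge \delta^0(D)+1-|N^-(X)| &&\text{if } X\neq\emptyset, \label{eq:size}\\
|N^-(X)|&\ge k &&\text{if $D$ is $k$-strong, } X\ne\emptyset, \text{ and } N^-[X]\ne V. \label{eq:strong}
\end{align}
Moreover, for all $X,X'\subseteq V$ the indicator functions satisfy
\begin{equation}\label{eq:submod}
\mathbf 1_{N^-(X\cap X')}+\mathbf 1_{N^-(X\cup X')}\le \mathbf 1_{N^-(X)}+\mathbf 1_{N^-(X')}.
\end{equation}
Indeed, a vertex counted on the left lies in $N^-(X)\cup N^-(X')$, and a vertex counted twice lies in $N^-(X)\cap N^-(X')$.

Disjoint paths are always vertex-disjoint.
We use Menger's theorem in the following form: if there are no $s$ disjoint paths from a set $X$ to a set $Y$, then some set of fewer than $s$ vertices meets all paths from $X$ to $Y$.
The words \emph{minimal} and \emph{maximal} refer to inclusion.

\subsection{Structure of the paper}

Section~\ref{sec:counter} contains the counterexamples.
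Theorem~\ref{thm:region} is proved in Section~\ref{sec:paths}, and Theorem~\ref{thm:trees} is deduced from it in Section~\ref{sec:trees}.
Section~\ref{sec:open} lists the questions that remain.

\section{Counterexamples}\label{sec:counter}

The construction is designed to block a shift.
Each candidate path $X_i$ lies in the boundary of a small set $W_i\cup T_i$, and this prevents its removal.
One would like to shift the path into that set, but all its out-neighbors there lie in $T_i$, and no vertex of $T_i$ can be deleted.
The set $W_i$, in turn, is too small to spare $m$ vertices.

Fix $k\ge 4$ and $m\ge 3$, and put
\[
d=\min\{3k+m-5,\;2k+2m-4\},\qquad n=\binom{d+1}{m}.
\]
Then $d\ge 2k+m-1$ and $n\ge 2$.
The vertex set of $D$ consists of a vertex $h$ and of pairwise disjoint sets, called \emph{layers}, arranged in the order
\[
B',\;T'_n,\;W'_n,\;\dots,\;T'_1,\;W'_1,\;T_0,\;W_1,\;T_1,\;\dots,\;W_n,\;T_n,\;B .
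\]
The layers $T_0$, $T_i$, $T_i'$ are \emph{narrow} and have $k-1$ vertices each.
The layers $W_i$, $W_i'$ are \emph{wide} and have $k+m-2$ vertices each.
The layers $B$ and $B'$ have $d+1$ vertices each.
Let $X_1,\dots,X_n$ be the $m$-element subsets of $B$, and let $X_1',\dots,X_n'$ be their images under a bijection from $B$ to $B'$.
We write $X\to Y$ to say that all arcs from $X$ to $Y$ are present.
The arcs of $D$ are the following (see Fig.~\ref{fig:gadget}):
\begin{itemize}
\item all arcs within each layer, and all arcs from each layer to the next one;
\item all arcs between $h$ and $B\cup B'$, in both directions;
\item for $1\le i\le n$, the arcs $X_i\to T_i\to W_i\to T_0$ and $T_0\to W_i'\to T_i'\to X_i'$.
\end{itemize}
Exchanging primed and unprimed layers, while fixing $T_0$ and $h$, maps $D$ to its converse.
This is the symmetry used below.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
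 nar/.style={draw,rounded corners,minimum width=10mm,minimum height=7mm},
 wid/.style={draw,rounded corners,minimum width=10mm,minimum height=12mm}]
\node[nar] (t0) at (0,0) {$T_0$};
\node (d1) at (1.6,0) {$\cdots$};
\node[nar] (s) at (3.2,0) {$T_{i-1}$};
\node[wid] (w) at (5.2,0) {$W_i$};
\node[nar] (t) at (7.2,0) {$T_i$};
\node (d2) at (8.8,0) {$\cdots$};
\node[draw,rounded corners,minimum width=14mm,minimum height=22mm] (b) at (10.6,0) {};
\node at (10.6,0.6) {$B$};
\node[nar] (x) at (10.6,-0.5) {$X_i$};
\draw[->,thick] (t0)--(d1); \draw[->,thick] (d1)--(s);
\draw[->,thick] (s)--(w); \draw[<->,thick] (w)--(t);
\draw[->,thick] (t)--(d2); \draw[->,thick] (d2)--(b);
\draw[->,thick] (x) to[bend left=25] (t);
\draw[->,thick] (w) to[bend left=38] (t0);
\end{tikzpicture}
\caption{Part of $D$. An arrow stands for all arcs from one set to another. The only in-neighbors of $W_i\cup T_i$ are the vertices of $T_{i-1}\cup X_i$.}\label{fig:gadget}
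\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We check the three required properties of $D$.

\medskip\noindent\textbf{Claim 1.} $\delta^0(D)=d$.

\smallskip
Let $1\le i\le n$.
The in-neighbors of a vertex of $W_i$ are the other vertices of $T_{i-1}\cup W_i\cup T_i$, and its out-neighbors are the other vertices of $T_0\cup W_i\cup T_i$.
Both of its degrees are therefore $2(k-1)+(k+m-3)=3k+m-5$.
The in-neighbors of a vertex of $T_i$ are the other vertices of $W_i\cup T_i\cup X_i$, so its in-degree is $(k+m-2)+(k-2)+m=2k+2m-4$.
Its out-neighbors include $W_i$ and the layer following $T_i$, which gives at least $2(k+m-2)\ge d$ vertices.
A vertex of $T_0$ is joined in both directions to the $2(k+m-2)$ vertices of $W_1\cup W_1'$.
A vertex of $B\cup\{h\}$ is joined in both directions to at least $d$ vertices of $B$.
The primed layers are covered by symmetry.

\medskip\noindent\textbf{Claim 2.} $D$ is $k$-strong.

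\smallskip
Let $Z$ be a set of at most $k-1$ vertices.
Suppose first that $Z$ is not a narrow layer.
Then every layer has a vertex outside $Z$.
Hence, in $D-Z$, each vertex other than $h$ reaches all vertices of its own layer and of all later layers.
Choose $i$ and $j$ with $X_i\not\subseteq Z$ and $X_j'\not\subseteq Z$.
The arcs
\[
X_i\to T_i\to W_i\to T_0\to W_j'\to T_j'\to X_j'
\]
give a path in $D-Z$ from the last layer to the first one.
As $h$ is joined in both directions to $B\setminus Z$, the digraph $D-Z$ is strong.

Suppose now that $Z$ is a narrow layer.
The set $B\cup B'\cup\{h\}$ lies in one strong component $C$ of $D-Z$.
By symmetry, it suffices to show that $C$ contains each unprimed layer other than $Z$.
Each $T_i\ne Z$ with $i\ge1$ is reached from $X_i$.
If $T_0\ne Z$, then $T_0$ is reached along $X_j\to T_j\to W_j\to T_0$, for any $j\ge1$ with $T_j\neq Z$.
Each $W_i$ is reached from one of $T_{i-1}$ and $T_i$, since at most one of them is $Z$.
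So all these layers can be reached from $C$.
If $Z=T_0$, they all reach $B$ by following the order of the layers.
Otherwise they all reach $T_0$, using $T_i\to W_i\to T_0$, and $T_0$ reaches $B'$ along $T_0\to W_j'\to T_j'\to X_j'$, for any $j\ge1$ with $T_j'\ne Z$.
Thus $D-Z$ is strong.

\medskip\noindent\textbf{Claim 3.} No weakly connected subdigraph of $D$ on $m$ vertices is removable.

\smallskip
Suppose that $P$ is the vertex set of such a subdigraph and that $P$ is removable.
Let $L$ be a narrow or wide layer.
An arc from a layer to a later layer always ends in the next one, so $L\cup\{h\}$ meets every path from $B'$ to $B$.
Since $P$ contains neither $B$ nor $B'$, it follows that $|(L\cup\{h\})\setminus P|\ge k$.
If $L$ is narrow, this means that $P$ avoids $L\cup\{h\}$.
If $L$ is wide, then $|L\cup\{h\}|=k+m-1$, and so $P\not\subseteq L$.

Every arc between two distinct layers has an end in a narrow layer.
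Hence $P$ lies in a single layer, which must be $B$ or $B'$.
By symmetry, we may assume that $P=X_i$ for some $i$.
But $N^-(W_i\cup T_i)=T_{i-1}\cup X_i$.
So deleting the $k-1$ vertices of $T_{i-1}$ from $D-P$ leaves no path from $h$ to $W_i$, a contradiction.
\end{proof}

\section{Removable paths}\label{sec:paths}

In this section we prove Theorem~\ref{thm:region}, and with it the upper bound in Corollary~\ref{cor:main}.
Throughout, we put
\[
q=2k+m-2,
\]
and $D$ is a $k$-strong digraph with vertex set $V$ and $\delta^0(D)\ge q(m+2)$.
This inequality follows from the hypothesis of the theorem, since $d\ge m-1$.
Note that $q\ge k+m-1\ge k$.

\begin{defn}[Fragment]
An \emph{in-fragment} is a nonempty set $F\subseteq V$ with $|N^-(F)|\le q$ and $N^-[F]\ne V$.
An \emph{out-fragment} is defined in the same way using $N^+$.
An in-fragment is \emph{pure} if none of its proper subsets is an out-fragment.
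\end{defn}

By~\eqref{eq:size}, a fragment of either kind has more than $q$ vertices.
If $F$ is an in-fragment, then $\oF=V\setminus N^-[F]$ is an out-fragment, because $N^+(\oF)\subseteq N^-(F)$.
Similarly, if $U$ is an out-fragment, then $V\setminus N^+[U]$ is an in-fragment.

\begin{defn}[Obstacle]
Let $P$ be a set of at most $m$ vertices.
An \emph{obstacle} for $P$ is a nonempty set $F\subseteq V$ such that $N^-[F]\ne V$ and $|N^-(F)\setminus P|\le k-1$.
\end{defn}

Every obstacle $F$ for $P$ is an in-fragment, and $N^-(F)$ meets $P$ by~\eqref{eq:strong}.
If $|P|\le m$ and $P$ is not removable, then $P$ has an obstacle.
Indeed, $D-P$ has more than $k$ vertices, so $D-P-Z$ is not strong for some set $Z$ of at most $k-1$ vertices.
A strong component of $D-P-Z$ that no arc of this digraph enters is an obstacle.
Whenever an obstacle $F$ for $P$ is under consideration, we write
\[
B=N^-(F),\qquad S=B\setminus P .
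\]
Thus $F$, $B$, and $\oF$ partition $V$, and $|S|\le k-1$.

The proof has two steps.
We first find regions that no maximal obstacle for a set inside the region can meet.
We then show that in one of these regions, the obstacles lying elsewhere are all dealt with by reserving a few vertices.
The first step needs a linking property of maximal obstacles.

\begin{lem}\label{lem:link}
Let $F$ be a maximal obstacle for $P$, let $A$ be a pure in-fragment that meets $F$, and let $H\subseteq A$.
If $X\subseteq B\cap H$ and $|X\cap P|\le 1$, then there are $|X|$ disjoint paths from $N^-(H)\cap\oF$ to $X$, each having all vertices except the first in $H\setminus F$.
\end{lem}

\begin{proof}
Let $D'$ be the subdigraph induced by $(N^-(H)\cap\oF)\cup(H\setminus F)$.
It suffices to find $|X|$ disjoint paths from $N^-(H)\cap\oF$ to $X$ in $D'$, since each can be shortened to start at its last vertex outside $H$.
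Suppose that there are no such paths.
By Menger's theorem, some set $C$ with $|C|<|X|$ meets all paths from $N^-(H)\cap\oF$ to $X$ in $D'$.
Let $Y$ be the set of vertices that reach $X\setminus C$ in $D'-C$.
Then $\emptyset\ne X\setminus C\subseteq Y\subseteq H\setminus F$.
Put $F'=F\cup Y$. We claim that
\begin{equation}\label{eq:boundary}
N^-(F')\subseteq (B\setminus X)\cup C .
\end{equation}
Let $v\in N^-(F')\setminus C$. Then $v\notin X$, since $X\setminus C\subseteq F'$.
If $v$ has an arc into $F$, then $v\in B$.
Otherwise $v$ has an arc into $Y$.
In this case $v\notin V(D')$, as $v\notin Y\cup C$.
Since $v\in N^-[H]\setminus F$, it follows that $v\in N^-(H)\setminus(F\cup\oF)\subseteq B$.
This proves~\eqref{eq:boundary}.

As $|C|\le |X|-1\le |X\cap S|$, we get $|N^-(F')\setminus P|\le |S\setminus X|+|C|\le |S|\le k-1$.
The maximality of $F$ now forces $N^-[F']=V$.
Since $F'\subseteq F\cup A$, this gives $\oF\setminus A\subseteq N^-(F')$.
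In particular, $|\oF\setminus A|\le k-1+m\le q<|\oF|$, so $\oF\cap A$ is nonempty.
Furthermore,
\[
N^+(\oF\cap A)\subseteq B\cup(\oF\setminus A)\subseteq P\cup S\cup (N^-(F')\setminus P),
\]
and the last set has at most $m+2(k-1)=q$ vertices.
As $N^+[\oF\cap A]$ avoids $F$, the set $\oF\cap A$ is an out-fragment.
It is a proper subset of $A$, because $A$ meets $F$.
This contradicts the purity of $A$.
\end{proof}

We can now define the regions in which the path is kept.
In the following definition, the set $N^-(A)$ serves as the root.

\begin{defn}[Anchored set, cell]\label{def:anchored}
A nonempty set $E\subseteq V$ is \emph{anchored} if there are a pure in-fragment $A\supseteq E$ and paths $Q_t$, one for each $t\in N^-(E)$, such that
\begin{itemize}
\item $Q_t$ starts in $N^-(A)$, ends at $t$, and has all vertices except the first in $A\setminus E$;
\item no vertex lies on more than $m$ of these paths.
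\end{itemize}
A minimal anchored set is a \emph{cell}.
\end{defn}

Every pure in-fragment is anchored, by one-vertex paths, and so contains a cell.
Counting the first vertices of the paths and using~\eqref{eq:size}, we see that every anchored set $E$ satisfies
\begin{equation}\label{eq:cell}
|N^-(E)|\le mq\qquad\text{and}\qquad |E|\ge\delta^0(D)+1-mq>q .
\end{equation}
The next lemma is the shifting step.
It allows a region to shrink any number of times without losing the bound~\eqref{eq:cell}.

\begin{lem}\label{lem:shift}
Let $E$ be an anchored set, and let $F$ be a maximal obstacle for $P$, where $P\cap E=\emptyset$ or $P\subseteq E$.
If $E\cap F$ is nonempty, then it is anchored.
\end{lem}

\begin{proof}
Put $T=N^-(E)$, and let $A$ and $Q_t$, $t\in T$, be as in Definition~\ref{def:anchored}.
The set $A$ meets $F$, so Lemma~\ref{lem:link} applies to it.
We have
\[
N^-(E\cap F)\subseteq (B\cap E)\cup(T\setminus\oF).
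\]
For each vertex on the right we construct a path to it from $N^-(A)$, with all vertices except the first in $A\setminus(E\cap F)$, so that no vertex is used more than $m$ times.

Suppose first that $P\cap E=\emptyset$.
Apply Lemma~\ref{lem:link} with $H=E$ and $X=B\cap E$.
We obtain disjoint paths $R_b$, $b\in B\cap E$, where $R_b$ leads from a vertex $t(b)\in T\cap\oF$ through $E\setminus F$ to $b$.
For $b\in B\cap E$ take $Q_{t(b)}$ followed by $R_b$, and for $t\in T\setminus\oF$ keep $Q_t$.
Each old path is used at most once, so a vertex outside $E$ lies on at most $m$ new paths.
A vertex of $E$ lies on at most one.

Suppose now that $P\subseteq E$.
The set $B\cap P$ is nonempty, so we can list its elements as $x_1,\dots,x_m$, with repetitions if necessary.
For each $j\in\{1,\dots,m\}$, apply Lemma~\ref{lem:link} with $H=A$ and $X=(S\cap A)\cup\{x_j\}$.
Let $\mathcal R$ be the family of all resulting paths, counted with multiplicity.
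They start in $N^-(A)$, continue in $A\setminus F$, and lie in the set
\[
W=(N^-(A)\cap\oF)\cup(A\setminus F),
\]
which is disjoint from $F$.
Every vertex lies on at most $m$ members of $\mathcal R$.
Every vertex of $S\cap A$ is the last vertex of $m$ members, and every vertex of $B\cap P$ is the last vertex of at least one.

For each $b\in B\cap E$, take a member of $\mathcal R$ that ends at $b$.
Next, let $t\in T\setminus\oF$.
If $Q_t$ avoids $W$, keep it.
Otherwise let $s$ be the last vertex of $Q_t$ in $W$.
If $s=t$, then $s\notin F\cup\oF$.
If $s\ne t$, then the successor of $s$ on $Q_t$ lies in $A\setminus W=A\cap F$.
In both cases $s\in B$, and hence $s\in B\cap W\subseteq A$.
Since $Q_t$ avoids $E$ and $P\subseteq E$, we conclude that $s\in (S\cap A)\setminus E$.
Replace the part of $Q_t$ up to $s$ by a member of $\mathcal R$ that ends at $s$.
The result is a path, as the rest of $Q_t$ avoids $W$.

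At most $m$ old paths contain a given vertex $s$, and the members of $\mathcal R$ chosen for $B\cap E$ end in $E$.
So all the choices can be made without using any member of $\mathcal R$ twice.
Then a vertex of $W$ is used no more often than in $\mathcal R$, and a vertex outside $W$ no more often than by the old paths.
The new paths are as required.
\end{proof}

\begin{cor}\label{cor:cell}
Let $E$ be a cell and let $F$ be a maximal obstacle for $P$.
\begin{enumerate}[(a)]
\item If $P\cap E=\emptyset$, then $E\subseteq F$ or $E\cap F=\emptyset$.
\item If $P\subseteq E$, then $E\cap F=\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases, if $E$ meets $F$, then $E\subseteq F$ by Lemma~\ref{lem:shift} and the minimality of $E$.
This is impossible when $P\subseteq E$, since $P$ meets $N^-(F)$.
\end{proof}

We turn to the second step.
A path inside a cell may still be needed to reach other cells.
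The following lemma shows that, on average, few vertices of a cell are needed for this purpose.

\begin{lem}\label{lem:count}
Let $E_1,\dots,E_n$, where $n\ge1$, be disjoint nonempty subsets of $V$ with union $E^*$, and let $R\subseteq V$ have at least $k$ vertices.
Let $\mathcal F$ be the family of all sets $X\subseteq V\setminus R$ such that $X\cap E^*$ is the union of one or more of the sets $E_j$.
Then there are an index $i$ and a set $K\subseteq E_i$ with $|K|\le 2k-1$ such that
\[
|N^-(X)\setminus(E_i\setminus K)|\ge k\qquad\text{for all }X\in\mathcal F .
\]
\end{lem}

\begin{proof}
Every $X\in\mathcal F$ satisfies $|N^-(X)|\ge k$: either~\eqref{eq:strong} applies, or $N^-[X]=V$ and then $R\subseteq N^-(X)$.
Hence we can choose a maximal set $Y\subseteq E^*$ such that $|N^-(X)\setminus Y|\ge k$ for all $X\in\mathcal F$.
Call $X\in\mathcal F$ \emph{tight} if equality holds, and put $L=E^*\setminus Y$.
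By the maximality of $Y$, each vertex of $L$ lies in $N^-(X)$ for some tight set $X$.

For $X\in\mathcal F$, let $I(X)=\{j\mid E_j\subseteq X\}$.
Suppose that $X$ and $X'$ are tight and $I(X)\cap I(X')\ne\emptyset$.
Then $X\cap X'$ and $X\cup X'$ belong to $\mathcal F$.
Summing~\eqref{eq:submod} over $V\setminus Y$ shows that both are tight, and that~\eqref{eq:submod} is an equality at every vertex outside $Y$.

Among all lists of $|L|$ tight sets whose in-neighborhoods together cover $L$, choose one that maximizes the sum of $|I(X)|^2$ over its entries.
Suppose that two entries $X,X'$ have index sets that intersect and are incomparable.
Replacing them by $X\cap X'$ and $X\cup X'$ gives another such list, by the previous paragraph, and increases the sum.
So any two index sets in the list are nested or disjoint.
As they are nonempty subsets of $\{1,\dots,n\}$, at most $2n-1$ of them are distinct.

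For an index set $I$ that occurs, let $X_I$ be the union of all entries $X$ with $I(X)=I$.
This union is tight.
Each such entry $X$ satisfies $X\subseteq X_I$ and $X\cap E^*=X_I\cap E^*$, and therefore $N^-(X)\cap L\subseteq N^-(X_I)\setminus Y$.
It follows that $|L|\le k(2n-1)$.
Thus $|L\cap E_i|\le 2k-1$ for some $i$.
The set $K=L\cap E_i$ is as required, since $E_i\setminus K\subseteq Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
If $D$ has no in-fragment, then there are no obstacles, and we take $X=V$.
Otherwise we will find, in $D$ or in its converse, a cell $E_i$ and sets $K,K'\subseteq E_i$ with $|K|\le 2k-1$ and $|K'|\le q$ such that every set of at most $m$ vertices of
\[
X=E_i\setminus(K\cup K')
\]
is removable.
This suffices.
Indeed, by~\eqref{eq:cell} we have $|E_i|\ge q+2k+d$, so $X$ is nonempty, and each vertex of $X$ has at least $\delta^0(D)-mq-(2k-1)-q\ge d$ in-neighbors in $X$.

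\medskip\noindent\textbf{Case 1.} Every minimal in-fragment is pure.

\smallskip
Then every in-fragment contains a cell.
Let $E_1,\dots,E_n$ be a maximal family of pairwise disjoint cells.
Apply Lemma~\ref{lem:count} with $R=E_1$ to obtain $\mathcal F$, $i$, and $K$.
If $i=1$, put $K'=\emptyset$.
Otherwise, as $D$ is $k$-strong and $|E_i|,|E_1|\ge k$, there are $k$ disjoint paths from $E_i$ to $E_1$.
We may assume that they meet $E_i$ only in their first vertices, and we let $K'$ be the set of these vertices.

Suppose that some $P\subseteq X$ with $|P|\le m$ is not removable, and let $F$ be a maximal obstacle for $P$.
By Corollary~\ref{cor:cell}, the set $F$ avoids $E_i$ and contains every $E_j$ that it meets.
It meets at least one of them, because it contains a cell and our family is maximal.
If $E_1\subseteq F$, then $i\ne1$ and each of the $k$ paths meets $N^-(F)$.
As these paths avoid $P$, this contradicts $|N^-(F)\setminus P|\le k-1$.
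So $F$ avoids $R$, and $F\in\mathcal F$.
But $P\subseteq E_i\setminus K$, so Lemma~\ref{lem:count} gives $|N^-(F)\setminus P|\ge k$, again a contradiction.

\medskip\noindent\textbf{Case 2.} Some minimal in-fragment is not pure.

\smallskip
Replace $D$ by its converse.
Now there is a minimal out-fragment $U$ that contains an in-fragment.
By the minimality of $U$, every in-fragment contained in $U$ is pure, and so contains a cell.
Let $E_1,\dots,E_n$ be a maximal family of pairwise disjoint cells contained in $U$.
Put $Z=N^+(U)$ and $R=V\setminus N^+[U]$.
The set $R$ is an in-fragment, so $|R|>q\ge k$.
Apply Lemma~\ref{lem:count} to obtain $\mathcal F$, $i$, and $K$.

We claim that $D[U\cup Z]$ has $|Z|$ disjoint paths from $E_i$ to $Z$.
If not, some set $C$ with $|C|<|Z|\le q$ meets all paths from $E_i$ to $Z$ in this subdigraph.
Let $Y$ be the set of vertices reachable from $E_i\setminus C$ in $D[U\cup Z]-C$.
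It is nonempty by~\eqref{eq:cell}, it is contained in $U$, and $N^+(Y)\subseteq C$.
Hence $Y$ is an out-fragment, and $Y\ne U$ because $|C|<|Z|$.
This contradicts the minimality of $U$, and the claim follows.
We may assume that the $|Z|$ paths meet $E_i$ only in their first vertices, and we let $K'$ be the set of these vertices.
Every vertex of $Z$ is the last vertex of one of the paths, so all their other vertices lie in $U$.

Suppose that some $P\subseteq X$ with $|P|\le m$ is not removable, and let $F$ be a maximal obstacle for $P$.
As before, $F$ avoids $E_i$ and contains every $E_j$ that it meets.
Each of our paths that ends in $F$ contains a vertex of $B\cap U$, and the paths avoid $P$.
Hence
\begin{equation}\label{eq:exits}
|Z\cap F|\le |S\cap U| .
\end{equation}
Since $P\subseteq U$, we have
\[
N^+(\oF\cup U)\subseteq (B\setminus U)\cup(Z\cap F)=(S\setminus U)\cup(Z\cap F).
\]
By~\eqref{eq:exits}, this set has at most $|S|\le k-1$ vertices.
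So $N^+[\oF\cup U]=V$ by~\eqref{eq:strong}, and therefore $F\setminus U\subseteq Z$.
In particular, $F$ avoids $R$.
Moreover, $F\cap U$ is nonempty, since $|F|>q\ge|Z|$.
Its in-neighbors lie in $B\cup(Z\cap F)$, a set that avoids $\oF$ and has at most $(k-1+m)+(k-1)=q$ vertices.
Thus $F\cap U$ is an in-fragment contained in $U$.
It contains a cell, and so meets some $E_j$.
We conclude that $F\in\mathcal F$.
As in Case~1, Lemma~\ref{lem:count} gives $|N^-(F)\setminus P|\ge k$, a contradiction.
\end{proof}

\section{Oriented trees}\label{sec:trees}

A digraph $H$ is \emph{$\delta^+$-enforcible} if every digraph of sufficiently large minimum out-degree has a subdigraph isomorphic to $H$.
We use the following characterization.
The necessity is due to Hons et al.~\cite[Theorem 1.3]{Hons} and the sufficiency to Christoph and Steiner~\cite{CS}.

\begin{thm}[\cite{Hons,CS}]\label{thm:kamak}
A weakly connected digraph is $\delta^+$-enforcible if and only if it is a grounded tree.
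\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $m=|V(H)|$, and assume~\ref{trees-b}.
By Theorem~\ref{thm:kamak}, applied to $H$ and to its converse, there is $d\ge m-1$ such that every digraph of minimum out-degree at least $d$, and every digraph of minimum in-degree at least $d$, contains a copy of $H$.
The set $X$ given by Theorem~\ref{thm:region} then contains a copy of $H$, and this copy is removable.

Assume now that~\ref{trees-b} fails.
Statement~\ref{trees-a} holds for $H$ exactly when it holds for its converse, so we may assume that $H$ is not a grounded tree.
Let $d\ge m$.
By Theorem~\ref{thm:kamak}, there is a digraph $G$ with $\delta^+(G)\ge d$ that contains no copy of $H$.
Take a complete digraph on a set $C$ partitioned into sets $S_0,\dots,S_d$ of size $k$, and disjoint copies $G_0,\dots,G_d$ of $G$.
Form $D$ by adding the arcs $C\to V(G_i)\to S_i$ for each $i$.
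Then $\delta^0(D)\ge d$.
Also, $D$ is $k$-strong, since $D[C]$ is $k$-strong and every other vertex has at least $k$ in-neighbors and $k$ out-neighbors in $C$.

Suppose that $P$ is the vertex set of a removable copy of $H$ in $D$.
Each $G_i$ has more than $m$ vertices, so it has a vertex outside $P$.
The $k$-element set $S_i$ meets every path from $G_i$ to any $G_j$ with $j\ne i$.
Hence $P$ avoids every $S_i$.
As $H$ is weakly connected, its copy lies in a single $G_i$, contrary to the choice of $G$.
Since $d$ can be arbitrarily large, \ref{trees-a} fails.
\end{proof}

\section{Open problems}\label{sec:open}

Our results leave the following questions unanswered.
\begin{enumerate}
\item The inequality $f(k,m)\le 2k+m-1$ holds if $k=1$ or $m=1$, and fails if $k\ge4$ and $m\ge3$.
Does it hold when $k\in\{2,3\}$, or when $m=2$?

\item The lower bound in Corollary~\ref{cor:main} is linear in $k+m$, while the upper bound is quadratic.
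Is $f(k,m)=O(k+m)$?
The only quadratic loss in our proof is the bound $mq$ in~\eqref{eq:cell}.

\item Given a digraph that satisfies the hypothesis of Theorem~\ref{thm:region}, can a removable path of order $m$ be found in polynomial time when $k$ and $m$ are part of the input?
\end{enumerate}

\end{document}
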